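# Interpolation in Extensions of Presburger Arithmetic by the Pigeonhole Principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brillout, Kroening, Rümmer and Wahl proved that Presburger arithmetic with guarded quantifiers is closed under interpolation when combined with (i) uninterpreted predicates (PAID+UP) or (ii) uninterpreted functions (PAID+UF). We give a short, self-contained proof of this theorem. The interpolant is defined by an explicit recursion, and its correctness follows from the pigeonhole principle. Neither a proof calculus nor amalgamation of models is needed. The interpolant for $A\wedge B$ depends on $B$ only through the shared symbols and the number of their applications.

## 1 Introduction

A *Craig interpolant* for an unsatisfiable conjunction $A\wedge B$ is a formula $I$ that follows from $A$, is inconsistent with $B$, and uses only uninterpreted symbols shared by $A$ and $B$. Program verifiers use interpolants as intermediate assertions, and so need them to stay within a decidable logic.

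For integer arithmetic with uninterpreted symbols, Brillout et al. [1] showed that the quantifier-free fragment is too small for this purpose. Their main theorem is that *guarded* quantifiers, or equivalently division by integer literals, repair the defect: the logics PAID+UP and PAID+UF are closed under interpolation [1, Cor. 7, Thm. 10], and interpolants can be computed. The known proofs either extract interpolants from suitable refutations or pass through a general theory of amalgamation (Sect. 5).

The purpose of this paper is a direct argument. A formula inspects an uninterpreted function at only finitely many points. We choose a solution of $A$, expressed by shared terms, and look up the actual function values at the points it uses. We then choose a solution that respects all values seen so far, and repeat. The interpolant says that a solution still exists after $m$ rounds, where $m$ bounds the number of points that $B$ inspects. Of the $m+1$ solutions obtained, one uses no *new* point inspected by $B$. That solution can be written into a model of $B$ without disturbing it.

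In summary, we obtain the closure theorem and an interpolation algorithm for arbitrary arities and nesting, and for functions and predicates together. The only arithmetic required is a form of Cooper's elimination method, which we prove in full.

## 2 Background

### 2.1 Presburger Arithmetic with Guarded Quantifiers

*Syntax and semantics.* Let $x$ denote variables, $\alpha$ integer literals, and $p$ and $f$ uninterpreted predicates and functions. Constants are functions of arity zero. The word *symbol* always means an uninterpreted symbol. Terms and formulae are given by

$$
\begin{aligned}
t\ &::=\ \alpha\ \big|\ x\ \big|\ \alpha t+\dots+\alpha t\ \big|\ f(t,\dots,t)\\
\phi\ &::=\ t\doteq0\ \big|\ t\le0\ \big|\ (\alpha\mid t)\ \big|\ p(t,\dots,t)\ \big|\ \phi\wedge\phi\ \big|\ \phi\vee\phi\ \big|\ \neg\phi\\
&\qquad\big|\ \exists x.\,(\alpha x+t\doteq0\wedge\phi)\ \big|\ \forall x.\,(\alpha x+t\not\doteq0\vee\phi)
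\end{aligned}
$$

In a guard, $\alpha\ge1$ and $x$ does not occur in $t$. Without loss of generality, $\alpha\geq1$ in divisibility atoms too. Equations between tuples are read componentwise, so the equation between empty tuples is true. All structures have universe $\mathbb Z$, and formulae to be interpolated have no free variables.

PAID+UF consists of the formulae without uninterpreted predicates. PAID+UP consists of those whose only uninterpreted functions are constants. Their quantifier-free fragments are PA+UF and PA+UP.

*Integer division.* A *$\div$-term* may also use the operations $t\div\alpha=\lfloor t/\alpha\rfloor$ for $\alpha\ge1$. A *$\div$-formula* is a quantifier-free formula over such terms. As noted in [1], this is another notation for guarded quantification:

$$\exists x.\,(\alpha x+t\doteq0\wedge\phi(x))\ \equiv\ (\alpha\mid t)\wedge\phi((-t)\div\alpha),\tag{1}$$

$$\phi(t\div\alpha)\ \equiv\ \bigvee_{r=0}^{\alpha-1}\exists x.\,(\alpha x+r-t\doteq0\wedge\phi(x)).\tag{2}$$

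To remove quantifiers, apply (1) and its dual from the inside out. To remove divisions, apply (2) to an innermost division, with $x$ fresh, and continue recursively in $\phi(x)$. Neither translation introduces a symbol. It therefore suffices to interpolate *ground* (variable-free) $\div$-formulae.

### 2.2 Witness Terms

Existential quantifiers that concern only arithmetic can be replaced by finitely many instances.

**Lemma 1 (Witnesses).** *Let $\phi(\bar x)$ be a $\div$-formula without uninterpreted predicates, in which no variable of $\bar x$ occurs under an uninterpreted function. One can compute a finite set $W$ of tuples of $\div$-terms such that*

$$\exists\bar x.\,\phi(\bar x)\ \equiv\ \bigvee_{\bar w\in W}\phi(\bar w).$$

*These terms use only symbols and variables of $\phi$, and no variable of $\bar x$.*

We call any such $W$ a *witness set* for $\phi$. The lemma is a version of Cooper's method [2] and is proved in Appendix A. Intuitively, each inequality changes its truth value at most once along a suitable residue class, so it is enough to test the places where this happens.

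## 3 Interpolation for Uninterpreted Functions

Throughout this section, $A$ and $B$ are ground $\div$-formulae without uninterpreted predicates.

### 3.1 An Arithmetic Encoding of Functions

We regard a structure as a memory. A *cell* is a pair $(f,\bar b)$ of a function symbol and a tuple of integer arguments, and a structure $M$ stores one integer in each cell. An *application* is a term $f(\bar t)$, possibly a constant. A ground application *addresses* the cell $(f,\mathit{val}_M(\bar t))$ in $M$. A ground formula *reads* the cells addressed by its applications, including nested ones.

Changing cells that a formula does not read preserves the values of all its subterms, by induction on terms. Hence it preserves the truth value of the formula.

We encode $A$ by Ackermann's reduction [3]. Let $f_1(\bar s_1),\dots,f_n(\bar s_n)$ be the distinct applications in $A$, including constants and nested applications. If $e$ is $A$ or one of its subterms, let $e^\circ(\bar x)$ be the result of replacing each outermost application $f_i(\bar s_i)$ in $e$ by the variable $x_i$. Define

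$$\Phi(\bar x)\ =\ A^\circ(\bar x)\ \wedge\bigwedge_{i,j:\ f_i=f_j}\big(\bar s_i^\circ(\bar x)\doteq\bar s_j^\circ(\bar x)\to x_i\doteq x_j\big).\tag{3}$$

Neither $\Phi$ nor the terms $\bar s_i^\circ$ contain any uninterpreted symbol.

**Lemma 2.**

*(i) If $M\models A$, then $\Phi$ has a solution $\bar a\in\mathbb Z^n$ such that $M$ stores $a_i$ in the cell $(f_i,\bar s_i^\circ(\bar a))$ for each $i$.*

*(ii) If $\bar a$ is a solution of $\Phi$, then writing $a_i$ into the cell $(f_i,\bar s_i^\circ(\bar a))$ for each $i$ turns any structure into a model of $A$.*

*Proof.* (i) Let $a_i$ be the value of $f_i(\bar s_i)$ in $M$. Every subterm $s$ of $A$ then has value $s^\circ(\bar a)$. This gives the claim about cells, and both parts of (3).

(ii) By the second part of (3), no cell receives two different values. After writing, every subterm $s$ of $A$ has value $s^\circ(\bar a)$, by induction: the arguments of $f_i(\bar s_i)$ evaluate to $\bar s_i^\circ(\bar a)$, and the addressed cell contains $a_i$. Since $A^\circ(\bar a)$ is true, so is $A$. □

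Lemmas 1 and 2 already decide satisfiability, since it suffices to evaluate $\Phi$ on a witness set.

### 3.2 Interpolation for PAID+UF

Let $\Sigma$ be the set of symbols shared by $A$ and $B$. We define finite sets $E_0\subseteq E_1\subseteq\cdots$ of ground applications, starting from the set $E_0$ of constants in $\Sigma$. Given $E_k$, put

$$\Phi_k(\bar x)\ =\ \Phi(\bar x)\ \wedge\ \bigwedge_{i=1}^n\ \bigwedge_{f_i(\bar e)\in E_k}\big(\bar s_i^\circ(\bar x)\doteq\bar e\ \to\ x_i\doteq f_i(\bar e)\big).\tag{4}$$

Intuitively, $\Phi_k$ asks for a solution of $A$ that agrees with the current structure on the cells addressed by $E_k$. All applications in $\Phi_k$ are ground, so Lem. 1 provides a witness set $W_k$. Put

$$I_k=\bigvee_{\bar w\in W_k}\Phi_k(\bar w),\qquad\quad E_{k+1}=E_k\cup\big\{f_i(\bar s_i^\circ(\bar w))\ \big|\ \bar w\in W_k,\ f_i\in\Sigma\big\}.\tag{5}$$

By induction, $E_k$, $W_k$ and $I_k$ are computable, ground, and contain only symbols from $\Sigma$. Moreover $I_k\equiv\exists\bar x.\,\Phi_k$, so $I_{k+1}$ implies $I_k$.

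*Example 3.* Consider the functional version of [1, Example 3]:

$$A=\ 2c\doteq y\wedge f(c)\doteq1,\qquad B=\ 2d\doteq y\wedge f(d)\not\doteq1 .$$

With $x_1,x_2,x_3$ standing for $c,y,f(c)$, we have $\Phi_0\equiv(2x_1\doteq x_2\wedge x_3\doteq1\wedge x_2\doteq y)$. The single witness $(y\div2,\,y,\,1)$ suffices, giving $I_0\equiv(2\mid y)$ and $E_1=\{y,f(y\div2)\}$. The next round yields the interpolant $I_1\equiv(2\mid y)\wedge f(y\div2)\doteq1$. □

In general, one round for each application of a shared function in $B$ is enough.

**Theorem 4.** *Suppose that $A\wedge B$ is unsatisfiable, and that $B$ contains at most $m$ distinct applications $f(\bar t)$ with $f\in\Sigma$ of positive arity. Then $I_m$ is an interpolant for $A\wedge B$. In particular, PAID+UF is closed under interpolation, and interpolants are computable.*

*Proof.* In a model of $A$, the tuple $\bar a$ from Lem. 2(i) satisfies every conjunct of $\Phi_m$. Hence $A$ implies $I_m$.

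Suppose that $M\models I_m\wedge B$. Let $C_k$ be the set of cells addressed in $M$ by the members of $E_k$. The $m+1$ layers

$$C_1\setminus C_0,\quad C_2\setminus C_1,\quad\dots,\quad C_{m+1}\setminus C_m$$

are pairwise disjoint, and consist of cells of shared functions of positive arity. The formula $B$ reads at most $m$ such cells in $M$. So there is a $k\le m$ such that $B$ reads no cell of $C_{k+1}\setminus C_k$.

Since $I_m$ implies $I_k$, some $\bar w\in W_k$ satisfies $M\models\Phi_k(\bar w)$. Let $\bar a$ be the value of $\bar w$ in $M$. Obtain $M'$ from $M$ by writing $a_i$ into $(f_i,\bar s_i^\circ(\bar a))$ for each $i$. By Lem. 2(ii), $M'\models A$.

Consider a written cell $(f_i,\bar s_i^\circ(\bar a))$ that $B$ reads in $M$. Its symbol $f_i$ occurs in both $A$ and $B$, so the cell lies in $C_{k+1}$ by (5). By the choice of $k$, it lies in $C_k$, and is thus addressed by some $f_i(\bar e)\in E_k$. The corresponding conjunct of (4) says that $M$ already stores $a_i$ there.

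No cell read by $B$ has therefore changed, and $M'\models A\wedge B$. This is a contradiction. □

The formula $I_m$ is computed from $A$, $\Sigma$ and $m$ alone, so it serves for all $B$ with these parameters. The dependence on $m$ cannot be removed, as an example of Calvanese et al. [4, Sect. 7] shows.

*Example 5.* For $m\ge1$, let

$$A=\ 0<c<y\wedge f(c)\doteq0,\qquad B=\ y\doteq m+1\wedge\bigwedge_{j=1}^m f(j)\not\doteq0 .$$

With variables as in Example 3, we can take $W_k=\{(j,y,0)\mid1\le j\le k+1\}$. Then $E_k=\{y,f(1),\dots,f(k)\}$ and

$$I_k\ \equiv\ y>k+1\ \vee\ \bigvee_{j=1}^k\big(y>j\wedge f(j)\doteq0\big).$$

This contradicts $B$ exactly when $k\ge m$. In fact, every ground interpolant must read all of $(f,1),\dots,(f,m)$ in a model of $B$, because writing $0$ into any one of them and adjusting $c$ gives a model of $A$. □

## 4 Interpolation for Uninterpreted Predicates

Predicates reduce to functions by means of characteristic functions.

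**Corollary 6.** *PAID+UP is closed under interpolation, and so is the full logic of Sect. 2.1. In both cases interpolants are computable.*

*Proof.* Let $A\wedge B$ be an unsatisfiable conjunction of ground $\div$-formulae. Choose a fresh function $f_p$ for each predicate $p$, and obtain $A',B'$ by replacing every atom $p(\bar t)$ with $f_p(\bar t)\doteq1$. A model of $A'\wedge B'$ would give a model of $A\wedge B$ by taking $p=f_p^{-1}(1)$. So Thm. 4 provides a ground interpolant $I'$ for $A'\wedge B'$.

Remove an innermost occurrence of a fresh function from $I'$ by

$$\phi(f_p(\bar t))\ \rightsquigarrow\ \big(p(\bar t)\wedge\phi(1)\big)\vee\big(\neg p(\bar t)\wedge\phi(0)\big),$$

and continue recursively in $\phi(1)$ and $\phi(0)$. The result $I$ contains only symbols shared by $A$ and $B$. In any structure, interpret each $f_p$ as the characteristic function of $p$. Then $A,B,I$ have the same truth values as $A',B',I'$, so $I$ is an interpolant.

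If $A$ and $B$ contain no functions of positive arity, neither does $I$, and (2) translates it into PAID+UP. □

*Interpolating sequents.* The problems in [1] are phrased as valid sequents $\Gamma_L,\Gamma_R\vdash\Delta_L,\Delta_R$. These are covered by taking $A=\bigwedge\Gamma_L\wedge\neg\bigvee\Delta_L$ and $B=\bigwedge\Gamma_R\wedge\neg\bigvee\Delta_R$. Brillout et al. reach closure by showing that their particular calculus derives an interpolant of the required form [1, Thm. 5]. Our proof bypasses that step and makes no claim about derivations in the calculus.

*The need for guards.* The view of structures as memories also gives a brief account of the negative result of [1]. The proof is in Appendix B.

**Theorem 7.** *Neither PA+UP nor PA+UF is closed under interpolation.*

## 5 Related Work and Conclusion

**Related work.** The closure and non-closure theorems are due to Brillout et al. [1]. Their closure proof builds on an interpolating calculus for arithmetic. It restricts the use of consistency axioms, normalises guards by Smith decomposition, and proves termination of a search procedure using an integer projection lemma. The analysis is then adapted to a relational encoding of functions. They also give a procedure for arrays, with unrestricted quantifiers in interpolants, which we do not consider.

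The closest work, and the simplest earlier route known to us, is that of Bruttomesso, Ghilardi and Ranise [5]. They show that arithmetic with division is a universal theory with quantifier elimination, and that such theories are equality interpolating. They then prove that equality interpolation is equivalent to strong sub-amalgamation, and that this property yields interpolation in the presence of free symbols. An algorithm comes from a separate procedure in the style of Nelson and Oppen. Their results apply to many other combinations of theories.

The idea of obtaining shared terms from quantifier elimination appears in [5], building on the equality interpolating terms of Yorsh and Musuvathi [6]. Our proof has the same arithmetic starting point. It replaces the subsequent theorems and the algorithm by the recursion (4)–(5) and the proof of Thm. 4. In particular, it uses no compactness, no non-standard models, and no exchange of equalities between $A$ and $B$.

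Christ, Hoenicke and Nutz [7] compute interpolants for integer arithmetic with functions from SMT proofs, using special rules for mixed literals. Totla and Wies [8] reduce interpolation in theory extensions to finite instantiation, with completeness resting on an amalgamation condition. Rümmer [9] gives a recent survey. Calvanese et al. [4] show that uniform interpolants fail to exist for integer arithmetic with functions. By Thm. 4, uniformity is restored once the number of applications in $B$ is bounded.

Lemmas 1 and 2 are classical [2, 3]. The counting argument adapts the proof that the decision tree depth of a Boolean function is at most the product of its two certificate complexities. That proof is due to Blum and Impagliazzo [10], and independently to Hartmanis and Hemachandra and to Tardos (see [11]). It repeatedly queries a certificate consistent with the answers so far. Our contribution is to observe that witness terms let this strategy be carried out symbolically in the shared language, where it produces an interpolant.

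**Conclusion.** We have proved that PAID+UP and PAID+UF are effectively closed under interpolation, using Ackermann's reduction, witness terms and the pigeonhole principle. The number of rounds is known in advance and is optimal for the construction. Repeated elimination can produce very large formulae, however, and we make no claim of practical efficiency.

## A Proof of Lemma 1: Witness Terms

First consider a single variable $x$. Rewrite $t\doteq0$ as $t\le0\wedge-t\le0$, and $\alpha\mid t$ as $t-\alpha(t\div\alpha)\le0$. All atoms now have the form $t\le0$.

For every term $t(x)$ of $\phi$ we can compute a *period* $N\ge1$ and an integer $\lambda$ such that

$$t(x+N)=t(x)+\lambda$$

holds in all structures and for all values of the variables. Indeed, $x$ has period 1, as do terms without $x$, which include all applications. Multiples of periods are periods, so a common multiple serves for a linear combination. Finally, if $N,\lambda$ work for $t$, then $\alpha N,\lambda$ work for $t\div\alpha$.

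Let $N$ be a common period of all terms of $\phi$, and fix $r\in\{0,\dots,N-1\}$. For $x=Nz+r$, an atom $t(x)\le0$ becomes $\lambda z+t(r)\le0$. There are three cases:

- If $\lambda=0$, the atom does not depend on $z$.
- If $\lambda>0$, it says $z\le q$, where $q=(-t(r))\div\lambda$.
- If $\lambda<0$, it says $z>q$, where $q=(t(r)-1)\div(-\lambda)$.

Let $Q_r$ be the set of these terms $q$. The truth value of $\phi(Nz+r)$ can change between $z$ and $z+1$ only if $z$ is the value of some $q\in Q_r$. So if this formula holds for some $z$, then either it holds for all $z$, including $0$, or it holds at $q$ or $q+1$ for some $q\in Q_r$. A witness set is therefore

$$W=\bigcup_{r=0}^{N-1}\Big(\{r\}\cup\{Nq+r,\ N(q+1)+r\mid q\in Q_r\}\Big).$$

For several variables we use induction, the case of no variables being trivial. Write $\bar x=(\bar y,x)$ and compute a witness set $W$ for $x$, treating $\bar y$ as parameters. This creates no new applications, so the induction hypothesis applies to $\phi(\bar y,w(\bar y))$ for each $w\in W$ and gives a witness set $V_w$. The tuples $(\bar v,w(\bar v))$ with $w\in W$ and $\bar v\in V_w$ form a witness set for $\phi$. □

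## B Proof of Theorem 7: Guards Cannot Be Dropped

We follow the argument of [1, Appendix B]. Suppose that the pair in Example 3 has a PA+UF interpolant $I$. When $f$ is identically zero, each argument of $f$ in $I$ evaluates to $\alpha y+\beta$ for fixed integers $\alpha,\beta$. Choose a positive integer $h$ larger than all the $|\beta|$, and set $y=2h$ and $c=d=h$. This structure satisfies $B$, so it falsifies $I$.

Since $|(2\alpha-1)h|\ge h>|\beta|$, no argument $2\alpha h+\beta$ equals $h$. Thus $I$ does not read the cell $(f,h)$. Writing $1$ into that cell gives a model of $A$ in which $I$ is still false, a contradiction.

A PA+UP interpolant for $2c\doteq y\wedge p(c)$ and $2d\doteq y\wedge\neg p(d)$ would become a PA+UF interpolant for Example 3 on replacing each $p(t)$ by $f(t)\doteq1$. Hence none exists. □
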